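\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\areg}{\mathfrak{a}_{\mathrm{reg}}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Hq}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

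\title[Plancherel formula for an arbitrary $W$-type]{Plancherel formula for the hypergeometric Fourier transform associated with an arbitrary $W$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the hypergeometric Fourier transform of a root system of rank $r$ from the trivial representation of the Weyl group to an arbitrary irreducible representation $\tau$, and prove inversion and Plancherel formulas. The Plancherel measure is independent of $\tau$. It is supported on the whole tempered dual of the graded Hecke algebra, and the multiplicity of a module is the number of times it contains $\tau$. The parameters $k_\alpha$ may have either sign, subject to $\sum_\alpha|k_\alpha|<r$.
\end{abstract}

\maketitle

\section*{Introduction}

The hypergeometric functions of Heckman and Opdam \cite{HO87} arise from the spherical functions of a Riemannian symmetric space $G/K$ when the root multiplicities are replaced by a free parameter $k$. Opdam \cite{Op95} showed that harmonic analysis survives this deformation. For $k\ge0$ the Cherednik operators and the Weyl group $W$ generate a unitary representation of a graded Hecke algebra $\HH$, and he decomposed it into principal series. Here $\HH$ plays the part of $G$, and $W$ that of $K$.

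Discrete spectrum can appear when $k$ takes negative values. It was determined by Opdam \cite{Op99} for reduced root systems and small negative $k$. Honda, Oda and Shimeno \cite{HOS} determined it in type $BC$, with a view to spherical functions of non-trivial $K$-types; see also \cite{Oda}. All these theorems are analogues of the Plancherel theorem for $L^2(G/K)$, and only $\HH$-modules with a $W$-fixed vector occur in them.

For a group, the spherical theory is the first case of Harish-Chandra's Plancherel theorem, which treats the vector bundle attached to any $K$-type and involves all tempered representations. We know of no earlier counterpart of that theorem for hypergeometric functions. The closest results concern other models. Opdam \cite{Op04} decomposed the regular representation of an affine Hecke algebra. Ciubotaru, Opdam and Trapa \cite{COT} realized discrete series of $\HH$ by Dirac induction in a vector-valued version of the delta-interaction system of \cite{HO97}. Matrix weights attached to $W$-types were studied by Dunkl \cite{Du} on the compact torus and by Shelley-Abrahamson \cite{SA} for rational Dunkl operators.

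We prove such a counterpart here, for every root system including $BC_r$. Let $\tau$ be an irreducible representation of $W$. Let $V_\tau$ be the corresponding module of the Iwahori--Hecke algebra, with parameters on the unit circle. The Cherednik operators act componentwise on $V_\tau$-valued functions on the complement of the walls. We impose the condition that analytic continuation around the $j$-th wall of a chamber gives the generator $T_j$ applied to the function on the other side. For trivial $\tau$ this is the usual regularity condition. The main result is an explicit unitary equivalence
\[
L^2(\fa,V_\tau)\simeq\int^\oplus\pi\otimes\Hom_W(\pi,\tau)\,d\nu(\pi),
\]
where $\nu$ is an explicit measure on the tempered dual of $\HH$ that does not depend on $\tau$. The sum over all $\tau$, each taken $\dim\tau$ times, is $\int^\oplus\pi\otimes\pi^*\,d\nu(\pi)$, as for $L^2(G)$. In particular every discrete series of $\HH$ is realized by square integrable hypergeometric functions, and we compute their norms.

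We assume $\sum_{\alpha\in R}|k_\alpha|<r$. For constant $k$ on a reduced root system this says that $|k|$ is less than the reciprocal of the Coxeter number. For reduced root systems the bound cannot be improved if all $W$-types are to be included: beyond it the weight of some one-dimensional type is not locally integrable. An individual $W$-type may admit a larger range, and we do not determine the spectrum there. In particular, the discrete spectrum found in \cite{HOS} for large parameters is outside our theorem.

The main new step is to express the $L^2$ inner product through a trace on a completion of $\HH$. No residues are computed. They are all contained in the spectral decomposition of that trace, which we obtain from \cite{Op04}. The other ingredients are Cherednik's formula for the monodromy of the affine Knizhnik--Zamolodchikov equation \cite{Ch} and a support argument of Helgason--Rosenberg type \cite{Ro}. At the walls we move the integration off the real space, a device used for instance in \cite{CE}.

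Section~\ref{sec:hecke} introduces the algebras and the trace. Section~\ref{sec:series} treats the Harish-Chandra series and its monodromy. Section~\ref{sec:first} proves a first form of the inversion formula (Theorem~\ref{thm:first}). Section~\ref{sec:temp} defines the hypergeometric functions of type $\tau$ and the wall conditions. Section~\ref{sec:main} contains the Plancherel theorem (Theorem~\ref{thm:main}) and the description of the square integrable functions (Corollary~\ref{cor:ds}).

\section{Hecke algebras and their Plancherel measure}\label{sec:hecke}

Let $\fa$ be a Euclidean space of dimension $r$ and $R\subset\fa^*$ an irreducible root system of rank $r$, possibly non-reduced. Fix positive roots $R_+$, with open chambers $\fa_+$ and $\fa_+^*$, and put $\areg=W\fa_+$. Let $Q$ be the root lattice, $Q_+$ the monoid generated by $R_+$, and $w_0$ the longest element of $W$. The roots $\alpha$ with $2\alpha\notin R$ form a reduced system $R^0$, with simple roots $\alpha_j$ and simple reflections $s_j$.

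Let $k$ be a real $W$-invariant function on $R$, extended by zero. For $\alpha\in R^0$ put
\[
a_\alpha=k_\alpha+\tfrac12k_{\alpha/2},\qquad b_\alpha=\tfrac12k_{\alpha/2},\qquad\kappa_\alpha=a_\alpha+b_\alpha .
\]
An index $j$ stands for $\alpha_j$. We assume throughout that
\begin{equation}\label{eq:small}
\sum_{\alpha\in R}|k_\alpha|<r .
\end{equation}
Put $\varrho=\frac12\sum_{\alpha\in R_+}|k_\alpha|\alpha$ and
\[
\cT=\{\lambda\in\fa_\C^*\,;\ |\re\lambda(\alpha^\vee)|+|k_\alpha|<1\text{ for all }\alpha\in R\}.
\]
Let $\Hq$ be the Iwahori--Hecke algebra with basis $T_w$ $(w\in W)$, whose generators $T_j$ satisfy the braid relations and
\[
(T_j-e^{\pi\ii\kappa_j})(T_j+e^{-\pi\ii\kappa_j})=0 .
\]

\begin{lem}\label{lem:range}
{\rm(1)} $\varrho\in\cT$. {\rm(2)} $\prod_{\alpha\in R_+}|\alpha|^{-2|k_\alpha|}$ is locally integrable on $\fa$. {\rm(3)} $\Hq$ is semisimple.
\end{lem}

\begin{proof}
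In types $A,D,E$ the number $r^{-1}\sum_\alpha|k_\alpha|$ is $|k|$ times the Coxeter number. In type $BC_r$, and in its subsystems $B_r$ and $C_r$, it is $2(r-1)|k_m|+2|k_s|+2|k_l|$, where $k_m$ belongs to the medium roots of $BC_r$. In types $G_2$ and $F_4$ it is $3(|k_s|+|k_l|)$ and $6(|k_s|+|k_l|)$. In each case it equals $\max_\alpha(\varrho(\alpha^\vee)+|k_\alpha|)$. This gives (1), and shows that \eqref{eq:small} passes to irreducible parabolic subsystems. So the exponents $2|k_\alpha|$ of the roots vanishing on an intersection of walls add up to less than its codimension, which gives (2). The Schur elements of $\Hq$ are listed as explicit products in \cite[Chapters 8--11]{GP}. None of their factors vanishes in the stated ranges, which gives (3).
\end{proof}

Condition \eqref{eq:small} also holds for $\varepsilon k$, $0\le\varepsilon\le1$. Deformation along this segment attaches to each irreducible representation $\tau$ of $W$ a simple $\Hq$-module $V_\tau$. The central idempotents depend continuously on $\varepsilon$. Let $t$ be the trace on $\Hq$ with $t(T_uT_v)=\delta_{uv,1}$. We recall from \cite{GP} that $t=\sum_\tau S_\tau^{-1}\Tr_{V_\tau}$, where $S_\tau\ne0$ is the Schur element, and that on $V_\tau$
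\begin{equation}\label{eq:scalars}
\sum_{u\in W}T_{u^{-1}}T_u=S_\tau\dim\tau,\qquad T_{w_0}^2=e^{2\pi\ii n_\tau},\qquad
n_\tau=\sum_{\alpha\in R^0_+}\kappa_\alpha\frac{\Tr\tau(s_\alpha)}{\dim\tau}.
\end{equation}
Put $\sigma_\tau=e^{-\pi\ii n_\tau}S_\tau$. Let $\dagger$ be the antilinear anti-involution of $\Hq$ with $T_j^\dagger=T_j^{-1}$.

The graded Hecke algebra $\HH=\C W\otimes S(\fa_\C)$ is defined by the relations
\begin{equation}\label{eq:cross}
f\,s_j-s_j\,s_j(f)=a_j\,\frac{f-s_j(f)}{\alpha_j^\vee},
\end{equation}
where $f\in S(\fa_\C)$ is regarded as a function of $\lambda\in\fa_\C^*$. Its center is $S(\fa_\C)^W$.

Let $\cO$ be the algebra of holomorphic functions on $\cT$ that grow at most polynomially on each subtube with compact base. Let $\cO_0$ be the ideal of functions that decrease rapidly on these subtubes. The relations \eqref{eq:cross} define an algebra $A=\C W\otimes\cO$ with an ideal $A_0=\C W\otimes\cO_0$. For $x\in\fa$ we write $e^x\in A$ for the function $e^{\lambda(x)}$.

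Let $\circ$ be the antilinear anti-involution of $A$ with $w^\circ=w^{-1}$ and $f^\circ(\lambda)=\overline{f(\bar\lambda)}$. Let $\theta$ be the diagram automorphism induced by $-w_0$. On $\Hq$ it is conjugation by $T_{w_0}$. Put
\[
h^*=w_0\,\theta(h^\circ)\,w_0,\qquad
\tilde\xi=\xi-\tfrac12\sum_{\alpha\in R_+}k_\alpha\alpha(\xi)s_\alpha\quad(\xi\in\fa).
\]
Then $w^*=w^{-1}$, $\tilde\xi^*=-\tilde\xi$ and $w\tilde\xi w^{-1}=\widetilde{w\xi}$. Unitarity of $\HH$-modules always refers to $*$. For an irreducible module $\pi$ we let $W\lambda_\pi$ denote its central character.

\begin{lem}\label{lem:unitary}
The weights of an irreducible unitary module $\pi$ lie in $\cT$, so $A$ acts on it. For $h\in A$ the norm $\|\pi(h)\|$ is bounded by a polynomial in $|\lambda_\pi|$. For $h\in A_0$ it decreases rapidly, with bounds continuous in $h$.
\end{lem}

\begin{proof}
The Hermitian part of $\pi(x)$ is $\frac12\sum_{\alpha\in R_+}k_\alpha\alpha(x)\pi(s_\alpha)$. Hence $\|\pi(e^x)\|\le e^{H(x)}$ with $H(x)=\max_w\varrho(wx)$, which locates the weights. A function in $\cO$ that is $O(|\lambda|^{-r-1})$ has the form $\int u(x)e^x\,dx$ with $|u(x)|\le Ce^{-H(x)-c|x|}$ and $c>0$. Its norm is therefore bounded independently of $\pi$. Now multiply by integer powers of the central element $K-\langle\lambda,\lambda\rangle$, with $K$ so large that this function has no zero in $\cT$.
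\end{proof}

If we allow meromorphic coefficients, the elements $\phi_j=s_j-a_j/\alpha_j^\vee$ satisfy the braid relations. They define a basis $\phi_w$ with $f(\lambda)\phi_w=\phi_wf(w\lambda)$. Let $E(h)$ be the coefficient of $\phi_1$ in $h$. Then $E(fh)=E(hf)=fE(h)$. For $p,v\in W$ the function $E(p\phi_v)$ is a polynomial in the $1/\lambda(\alpha^\vee)$ with constant term $\delta_{pv,1}$.

Fix a real $\eta\in\cT$ with $\eta(\alpha_j^\vee)<-|a_j|$ for all $j$ and $2\eta(\alpha^\vee)\notin\mathbb Z$ for all $\alpha$. It exists by Lemma~\ref{lem:range}(1). With $d\mu(\lambda)=(2\pi)^{-r}d(\im\lambda)$, define for $h\in A_0$
\begin{equation}\label{eq:tr}
\tr(h)=\int_{\eta+\ii\fa^*}\frac{E(h)(\lambda)}{\cc(\lambda)\cc(-\lambda)}\,d\mu(\lambda),\qquad
\cc(\lambda)=\prod_{\alpha\in R^0_+}\Bigl(1+\frac{a_\alpha}{\lambda(\alpha^\vee)}\Bigr).
\end{equation}

An irreducible module is a discrete series if its weights satisfy $\re\lambda(x)<0$ for all non-zero $x\in\overline{\fa_+}$. For a set $I$ of simple roots let $\HH_I$ be the graded Hecke algebra of the subsystem spanned by $I$. Let $\fa_I^*$ be the orthogonal complement of $I$, and let $\cc^I$ be $\cc$ with the roots of this subsystem omitted. A discrete series $\delta$ of $\HH_I$ and a parameter $\lambda\in\ii\fa_I^*$ give an induced module $\pi_{\delta,\lambda}$. It is unitary, and irreducible for generic $\lambda$. The irreducible tempered modules are the summands of the $\pi_{\delta,\lambda}$ \cite{So}.

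The next statement is the limit $q\to1$ of Opdam's Plancherel theorem.

\begin{prop}\label{prop:trace}
There are constants $d(\delta)>0$ such that, for all $h\in A_0$,
\begin{equation}\label{eq:nu}
\tr(h)=\sum_{I,\delta}d(\delta)\int_{\ii\fa_I^*}\Tr\pi_{\delta,\lambda}(h)\,\frac{d(\im\lambda)}{|\cc^I(\lambda_\delta+\lambda)|^{2}} .
\end{equation}
The densities are bounded. In particular $\tr(h^*)=\overline{\tr(h)}$, and $\tr(hh')=\tr(h'h)$ for $h'\in A$.
\end{prop}

We write the right side of \eqref{eq:nu} as $\int\Tr\pi(h)\,d\nu(\pi)$, where $\nu$ is a measure on the set of classes of irreducible tempered modules. The $d(\delta)$ are normalized limits of formal degrees, for which product formulas are given in \cite{Op04,CO}.

\begin{proof}
By Lemma~\ref{lem:unitary} and density we may assume that $h=\sum_ww\,h_w$ with $h_w=\int u_w(x)e^xdx$ and $u_w\in C_c^\infty(\fa)$. Let $L\subset\fa$ be the lattice spanned by the coroots of $R^0$. Consider the affine Hecke algebra with lattice $L$, parameters $q_\alpha=e^{\varepsilon a_\alpha}$ and Bernstein basis $N_wX^x$. We identify $\lambda$ with the character $X^x\mapsto e^{\varepsilon\lambda(x)}$. We use three facts about this algebra and its canonical trace $\tr_\varepsilon$.

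(a) The trace is given by the analogue of \eqref{eq:tr}. The function $\cc$ is replaced by $\prod_\alpha(1-q_\alpha^{-1}X^{-\alpha^\vee})/(1-X^{-\alpha^\vee})$, and $d\mu$ by $q(w_0)^{-1}$ times the Haar probability measure of the compact torus \cite{Op03}.

(b) The trace is also given by the analogue of \eqref{eq:nu}, with discrete series of the parabolic subalgebras and Haar measures on compact tori. Up to normalizing constants, $d(\delta)$ is replaced by the formal degree. The densities are smooth \cite{Op04}.

(c) The discrete series form finitely many families in $\varepsilon$. In each family the formal degree is $\varepsilon^{|I|}$ times a function with a positive limit at $0$. The families with real central character correspond bijectively to the discrete series of $\HH_I$. This correspondence commutes with induction, and under it $X^x=e^{\varepsilon x}$ and $N_w\to w$ as $\varepsilon\to0$. See \cite{Lu}, \cite[\S5]{Op04} and \cite{So}.

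Put $h^\varepsilon=\sum_w\sum_{x\in L}u_w(\varepsilon x)N_wX^x$. By (a), Poisson summation and dominated convergence, $\tr_\varepsilon(h^\varepsilon)\to\tr(h)$.

In a unitary module $\|X^x\|\le e^{C\varepsilon|x|}$, since $X^x$ is a product of $O(|x|)$ generators of norm $1+O(\varepsilon)$ and their inverses. Multiplication by the central element $\varepsilon^{-2}\sum_\alpha(1-X^{\alpha^\vee})$ replaces the $u_w$ by bounded difference quotients. Therefore
\[
\|\pi(h^\varepsilon)\|\le C_n\,\varepsilon^{-r}(1+s/\varepsilon)^{-n}\qquad\text{for every }n,
\]
where $s$ is the distance from $1$ of the unitary part of the central character of $\pi$. After common factors are cancelled, the densities in (b) are bounded uniformly in $\varepsilon$. So only the families that meet $s=0$ contribute to the limit of (b). Up to twisting, these are induced from discrete series with real central character. For them (c) and dominated convergence give the right side of \eqref{eq:nu}.
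\end{proof}

\section{Harish-Chandra series and its monodromy}\label{sec:series}

The affine Knizhnik--Zamolodchikov equation is
\begin{equation}\label{eq:kz}
\partial_\xi\Psi=\Bigl(\tilde\xi+\tfrac12\sum_{\alpha\in R_+}k_\alpha\alpha(\xi)\coth\frac{\alpha(x)}2\,s_\alpha\Bigr)\Psi
=\Bigl(\xi+\sum_{\alpha\in R_+}\frac{k_\alpha\alpha(\xi)}{e^{\alpha(x)}-1}s_\alpha\Bigr)\Psi .
\end{equation}
It is flat and $W$-equivariant \cite{Ch}. We first solve it in the principal series $\HH\otimes_{S(\fa_\C)}\C_\lambda=\C W$, by a series
\[
\psi(\lambda,x)=\sum_{w\in W}\psi_w(\lambda,x)\,w=\sum_{\beta\in Q_+}\gamma_\beta(\lambda)e^{(\lambda-\beta)(x)},\qquad\gamma_0=1,\quad x\in\fa_+ .
\]
For $c>0$ let $\Lambda_c$ be the set of $\lambda$ with $|\lambda-w\lambda-\beta|\ge c$ for all $w\in W$ and $\beta\in Q_+\setminus\{0\}$.

\begin{lem}\label{lem:series}
The series exists and is holomorphic in $\lambda\in\bigcup_c\Lambda_c$. The function $e^{-\lambda(x)}\psi(\lambda,x)$ and its $x$-derivatives are bounded for $\lambda\in\Lambda_c$ and $x$ in a compact subset of $\fa_+$. If $\zeta\in\fa^*$ is regular and $\lambda=\lambda_0+\ii\ell\zeta$ stays in $\Lambda_c$, then this function tends to $1$ in $C^\infty(\fa_+)$ as $\ell\to\infty$.
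\end{lem}

\begin{proof}
The equation amounts to
\[
\bigl((\lambda-\beta)(\xi)-\xi\bigr)\gamma_\beta=\sum_{\alpha\in R_+}k_\alpha\alpha(\xi)\,s_\alpha\sum_{m\ge1}\gamma_{\beta-m\alpha}.
\]
In the basis $W$ the operator $\xi$ is triangular with diagonal entries $(w\lambda)(\xi)$, and its other entries do not depend on $\lambda$. Put $\Delta_\beta=\min_w|\lambda-w\lambda-\beta|$. There is a unit vector $\xi$ with $|(\lambda-w\lambda-\beta)(\xi)|\ge c_0\Delta_\beta$ for all $w$, where $c_0>0$ depends only on $R$. This determines $\gamma_\beta$, and by flatness the result is independent of $\xi$.

We estimate in the manner of Gangolli. Fix $y\in\fa_+$ and put $g_\beta=\|\gamma_\beta\|e^{-\beta(y)}$. On $\Lambda_c$ we get $g_\beta\le C\Delta_\beta^{-1}\max_{\beta'<\beta}g_{\beta'}$. The number of $\beta$ with $\Delta_\beta\le C$ is bounded independently of $\lambda$. So the $g_\beta$ are uniformly bounded. Since $y$ can be arbitrarily small, the first two claims follow.

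For the last claim take $\xi$ generic. As $\ell\to\infty$, the inverse of $(\lambda-\beta)(\xi)-\xi$ tends to $-\beta(\xi)^{-1}$ times the coordinate projection onto $\C\cdot1$. This projection kills each $s_\alpha$. By induction $\gamma_\beta\to0$ for $\beta\neq0$.
\end{proof}

The stabilizer in $W\ltimes Q$ of a real point of $\cT$ lies in $W$, because it is generated by reflections. So each of the following sets lies in some $\Lambda_c$:
\begin{itemize}
\item a subtube of $\cT$ with compact base;
\item the set where $\re\lambda\in-\overline{\fa_+^*}$;
\item the set $W\eta+Q+\ii\fa^*$.
\end{itemize}
In particular $\Psi(x)=\sum_ww\,\psi_w(\cdot,x)$ belongs to $A$ and solves \eqref{eq:kz}. It acts invertibly in every finite-dimensional module with weights in $\cT$, since $\Psi(x)e^{-x}\to1$ deep in $\fa_+$. We extend it to $\areg$ by $\Psi(wx)=w\Psi(x)$.

Let $Y=\{y\in\fa_+\,;\ \alpha(y)<\pi\text{ for all }\alpha\in R_+\}$. The equation is regular on the convex tubes $\fa\pm\ii Y$. So $\Psi|_{\fa_+}$ continues to holomorphic functions $\Psi^\pm$ on them, and these have boundary values on $\areg$. For $\alpha\in R^0$ and $z=\lambda(\alpha^\vee)$ put
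\begin{align*}
\omega_\alpha(\lambda)&=\frac{\Gamma(1-z+a_\alpha)\Gamma(1-z-a_\alpha)\,\Gamma(\frac12-z+b_\alpha)\Gamma(\frac12-z-b_\alpha)}{\Gamma(1-z)^2\,\Gamma(\frac12-z)^2},\\
d_\alpha(\lambda)&=\frac{\sin\pi(a_\alpha-b_\alpha)+e^{2\pi\ii z}\sin\pi\kappa_\alpha}{\sin2\pi z},
\qquad\qquad\Omega=\prod_{\alpha\in R^0_+}\omega_\alpha .
\end{align*}
The function $\Omega$ is an invertible element of $\cO$. For reduced $R$ the next formula is Cherednik's \cite{Ch}.

\begin{prop}\label{prop:mon}
There is a homomorphism $M:\Hq\to A$ with
\begin{equation}\label{eq:M}
M(T_j)=d_j+\phi_j\,\omega_j^{-1}.
\end{equation}
On the chamber $u\fa_+$ we have $\Psi^+=\Psi M(T_{u^{-1}})$ and $\Psi^-=\Psi M(T_u)^{-1}$.
\end{prop}

\begin{proof}
Define $M_j$ by $\Psi^+=\Psi M_j$ on $s_j\fa_+$. Near a generic point of the wall, the solution space is the sum of the spaces of solutions $\alpha_j^{\pm\kappa_j}\cdot(\text{holomorphic})$ whose leading coefficients lie in the $\pm1$-eigenspaces of $s_j$. On these spaces $M_j$ acts by $e^{\pi\ii\kappa_j}$ and $-e^{-\pi\ii\kappa_j}$. This gives the quadratic relation, and shows that continuation on the other side of the wall gives $M_j^{-1}$. Crossing the walls along a minimal gallery gives the stated boundary values. They do not depend on the gallery, so the braid relations hold.

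Letting the other simple roots tend to infinity reduces the computation of $M_j$ to rank one, as in \cite{HO87,Ch}. We drop the index $j$. The function $\chi_z=\psi_1+\psi_s$ is the scalar Harish-Chandra series, multiplied by the square root of the weight. The sums of the components of the solutions $\Psi\cdot1$ and $\Psi\phi\cdot1$ are $\chi_z$ and $(1-a/z)\chi_{-z}$. The two eigensolutions of $M$ have component sums with exponents $\kappa$ and $1-\kappa$ at the wall. By Gauss's connection formula these sums are multiples of $c_\pm(z)\chi_z+c_\pm(-z)\chi_{-z}$, where
\[
c_+(z)=\frac{\Gamma(z)\Gamma(z+\frac12)}{\Gamma(z+a)\Gamma(z+\frac12+b)},\qquad
c_-(z)=\frac{\Gamma(z)\Gamma(z+\frac12)}{\Gamma(z+1-a)\Gamma(z+\frac12-b)} .
\]
So in the basis $1,\phi$ the matrix $M$ has eigenvectors $\bigl(c_\pm(z),\,c_\pm(-z)/(1-a/z)\bigr)$ with eigenvalues $\pm e^{\pm\pi\ii\kappa}$. Its first column is then $(d,\omega^{-1})$, by the reflection formula for $\Gamma$. This proves \eqref{eq:M}. The poles of $d$ and $\phi\,\omega^{-1}$ at $z=0$ cancel, and there are no others in $\cT$. Hence $M_j\in A$.
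\end{proof}

It follows that
\begin{equation}\label{eq:Mu}
M(T_u)=\sum_{v\le u}\phi_v\,m_{u,v},\qquad m_{w_0,w_0}=\Omega^{-1}.
\end{equation}
By Stirling's formula and the reflection formula, the $m_{u,v}$ are bounded on $\eta+Q+\ii\fa^*$.

We have $d_j^\circ=d_j-2\ii\sin\pi\kappa_j$ and $T_j^{-1}=T_j-2\ii\sin\pi\kappa_j$. Thus \eqref{eq:M} gives $M(T)^\circ=\Omega^{-1}M(T^\dagger)\Omega$ for all $T\in\Hq$. Put
\[
N(T)=M(T)\,\Omega\,w_0 .
\]
Since $\Omega^\circ=\theta(\Omega)=\Omega$, we obtain
\begin{equation}\label{eq:Nstar}
N(T)^*=N(\theta(T^\dagger)),\qquad N(T)M(T')^*=N\bigl(T\,\theta(T'^\dagger)\bigr).
\end{equation}

\section{Hypergeometric Fourier transform}\label{sec:first}

We let $\HH$ act on $C^\infty(\areg)$ by the natural action of $W$ and by
\begin{equation}\label{eq:action}
\tilde\xi=-\partial_\xi+\tfrac12\sum_{\alpha\in R_+}k_\alpha\alpha(\xi)\coth\frac{\alpha(x)}2\,s_\alpha .
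\end{equation}
Then $-\xi$ is the Cherednik operator conjugated by $\prod_{\alpha\in R_+}|2\sinh(\alpha/2)|^{k_\alpha}$. In this gauge the weight becomes Lebesgue measure, and $C_c^\infty(\areg)$ is a $*$-representation. For $f\in C_c^\infty(\areg)$ put
\[
\hat f=\int_\fa f(x)\Psi(x)\,dx .
\]
Lemma~\ref{lem:series} and integration by parts give $\hat f\in A_0$. Equation \eqref{eq:kz} gives $\widehat{hf}=h\hat f$ for $h\in\HH$.

\begin{thm}[Inversion formula, first form]\label{thm:first}
For $f,g\in C_c^\infty(\areg)$ and $T\in\Hq$,
\[
\tr\bigl(\hat f\,N(T)\,\hat g^{\,*}\bigr)=t(TT_{w_0})\int_\fa f\,\bar g\,dx .
\]
\end{thm}

\begin{proof}
Since $\tr$ is a trace, it suffices to take $f,g$ supported in $\fa_+$ and to show that
\[
K_{w,T}(f,g):=\tr\bigl(w\hat fN(T)\hat g^{\,*}\bigr)
\]
equals $\delta_{w,1}\delta_{u,w_0}\int f\bar g$ when $T=T_u$.

Put $y'=-w_0y$, so that $w_0\Psi(y)^*=\Psi(y')^\circ w_0$. Write $\Psi(x)M(T_u)=\sum_qq\,\psi^u_q(\cdot,x)$. Move the factors $\Omega\,\Psi(y')^\circ w_0$ to the front of the trace and apply \eqref{eq:tr}. Then $K_{w,T_u}$ is the distribution on $\fa_+\times\fa_+$ given by
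\begin{equation}\label{eq:kernel}
\int_{\eta+\ii\fa^*}\frac{\Omega(\lambda)}{\cc(\lambda)\cc(-\lambda)}\sum_{p,q\in W}\psi_p(\lambda,y')\,E(p^{-1}w_0wq)(\lambda)\,\psi^u_q(\lambda,x)\,d\mu(\lambda).
\end{equation}
By \eqref{eq:Mu} the integrand is the sum over $v\le u$ of the terms
\begin{equation}\label{eq:terms}
\frac{\Omega\,m_{u,v}}{\cc(\lambda)\cc(-\lambda)}\sum_{p,q}\psi_p(\lambda,y')\,E(p^{-1}w_0wq\phi_v)\,\psi_q(v\lambda,x)
=e^{\lambda(y')+(v\lambda)(x)}B_v(\lambda;x,y).
\end{equation}
Let $\varpi\in Q$ be dominant. By Lemma~\ref{lem:series}, the $B_v$ and their derivatives in $x,y$ are bounded on the planes $\eta-n\varpi+\ii\fa^*$. The bounds are uniform in $n\in\mathbb N$ and locally uniform in $x,y$.

\emph{Step 1: a support condition.} By Proposition~\ref{prop:mon}, $\psi^u(\lambda,x)$ is $u$ times the analytic continuation of $\psi(\lambda,\cdot)$ to the point $u^{-1}x$. The continuation is governed by \eqref{eq:kz}, whose coefficients are affine in $\lambda$. So $\psi^u$ is holomorphic and $O(e^{C|\lambda|})$ for $\re\lambda\in\eta-\overline{\fa_+^*}$. The other factors of \eqref{eq:kernel} have the same property there.

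We may therefore replace $\eta$ by $\eta-n\varpi$. To justify this, insert a factor $e^{\varepsilon\langle\lambda,\lambda\rangle}$, shift, and let $\varepsilon\to0$; after pairing with $f$ and $g$ the integrand decreases rapidly on both planes.

Put $\varpi'=-w_0\varpi$. Then $\varpi(y')=\varpi'(y)$, and $-(v\varpi)(x)\le\varpi'(x)$ for all $v$. Integration by parts in $y$ gives
\[
|K_{w,T_u}(f,g)|\le C\sup_{x\in\operatorname{supp}f,\ y\in\operatorname{supp}g}e^{n\varpi'(x-y)},
\]
with $C$ independent of $n$. Letting $n\to\infty$, we see that every $K_{w,T}$ is supported where $\varpi'(x-y)\ge0$ for all dominant $\varpi'$.

\emph{Step 2: locality.} By Proposition~\ref{prop:trace} and \eqref{eq:Nstar},
\[
\overline{K_{w,T}(f,g)}=K_{w^{-1},\,\theta(T^\dagger)}(g,f).
\]
So Step 1 also gives the reverse inequalities. Hence $K_{w,T}$ is supported on the diagonal $x=y$.

\emph{Step 3: identification.} Fix a regular $\zeta\in\fa^*$. By Step 2,
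\[
k(\ell)=K_{w,T_u}(e^{-\ii\ell\zeta}f,e^{-\ii\ell\zeta}g)
\]
is a polynomial in $\ell$. We compute its limit as $\ell\to\infty$ from \eqref{eq:terms}, on the plane $\eta+\ii\fa^*$. After integration in $x$ and $y$, the term $v$ is bounded for every $m$ by
\[
C_m(1+|\im v\lambda-\ell\zeta|)^{-m}(1+|\im w_0\lambda-\ell\zeta|)^{-m}.
\]
Since $\zeta$ is regular, the terms with $v\ne w_0$ contribute $0$ to the limit.

The term $v=w_0$ occurs only for $u=w_0$. In it $\Omega\,m_{w_0,w_0}=1$, and the exponential is $e^{(w_0\lambda)(x-y)}$. Substitute $\im w_0\lambda=\ell\zeta+\zeta'$. For fixed $\zeta'$, Lemma~\ref{lem:series} shows that $B_{w_0}\to\delta_{w,1}$ with all derivatives. Dominated convergence and Euclidean Fourier inversion give $k(\ell)\to\delta_{w,1}\delta_{u,w_0}\int f\bar g$. A polynomial with a finite limit is constant, so this is the value of $k(0)$.
\end{proof}

\section{Tempered hypergeometric functions}\label{sec:temp}

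Let $J\in\Hq$ be the element acting on each $V_\tau$ as $e^{-\pi\ii n_\tau}T_{w_0}$, and put $P=N(J)\in A$.

\begin{lem}\label{lem:pos}
Let $\pi$ be an irreducible unitary $\HH$-module, regarded as an $\Hq$-module through $M$. Then $\pi(P)$ is positive definite, and the $T_j$ are unitary for the inner product $\langle\pi(P)^{-1}\cdot,\cdot\rangle$. Moreover $\dim\Hom_\Hq(V_\tau,\pi)=\dim\Hom_W(\tau,\pi)$.
\end{lem}

\begin{proof}
The map $\dagger$ permutes the primitive central idempotents of $\Hq$. It fixes them at $k=0$, hence for all $k$ by continuity. So \eqref{eq:scalars} gives $J^\dagger=J^{-1}=J$. Conjugation by $J$ is $\theta$. By \eqref{eq:Nstar} we get $P^*=P$ and $PM(T)^*=M(T^\dagger)P$. Also $P$ is invertible.

For $0\le\varepsilon\le1$ define $\pi_\varepsilon(w)=\pi(w)$ and $\pi_\varepsilon(\xi)=\varepsilon\pi(\xi)$. This is a unitary module for the parameter $\varepsilon k$. The corresponding operators $M(T_j)$, $\Omega$ and $P$ depend continuously on $\varepsilon$. At $\varepsilon=0$ they equal $\pi(s_j)$, $1$ and $\pi(w_0)^2=1$. An invertible Hermitian operator cannot change its signature along a path, so $\pi(P)>0$. The traces of the central idempotents are integers that vary continuously, which gives the last claim.
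\end{proof}

A generic unitary principal series contains every $\tau$. So each $V_\tau$ has an inner product for which the $T_j$ are unitary. From now on fix $\tau$ and such an inner product on $V=V_\tau$. By Schur's lemma, the space $U_\pi=\Hom_\Hq(V,\pi)$ has an inner product defined by
\[
e'^*\,\pi(P)^{-1}e=(e,e')\,1_V\qquad(e,e'\in U_\pi).
\]
For tempered $\pi$ and $e\in U_\pi$ we define the \emph{hypergeometric function of type $\tau$} by
\[
F(\pi,e;x)=\pi(\Psi(x))\,e\in\Hom(V,\pi)\qquad(x\in\areg).
\]

We now state the wall conditions. Let $\cE_V$ be the space of real analytic functions $f:\areg\to V$ with the following property. For each $w\in W$ there are holomorphic functions $f_w^\pm$ on $\fa\pm\ii Y$, continuous up to $\areg$, such that
\begin{gather}
f_w^+(x)=T_u\,f(wx),\qquad f_w^-(x)=T_{u^{-1}}^{-1}\,f(wx)\qquad(x\in u\fa_+,\ u\in W),\label{eq:wall}\\
\|f_w^\pm(x\pm\ii y)\|\le Ce^{C|x|}\prod_{\alpha\in R_+}|\alpha(x)|^{-|k_\alpha|}\qquad(x\in\areg,\ y\in Y).\label{eq:bound}
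\end{gather}
The model for \eqref{eq:wall} near the $j$-th wall, with $s=\alpha_j(x)$, is
\[
f=|s|^{\kappa_j}f_1+\operatorname{sgn}(s)|s|^{-\kappa_j}f_2 .
\]
Here $f_1$ and $f_2$ are analytic, with values in the eigenspaces of $T_j$ for $e^{\pi\ii\kappa_j}$ and $-e^{-\pi\ii\kappa_j}$. For trivial $\tau$ the second term is absent.

The algebra $\HH$ acts on $V$-valued functions componentwise by \eqref{eq:action}. Let
\[
\cD_V=\{f\in\cE_V\,;\ hf\in\cE_V\cap L^2(\fa,V)\text{ for all }h\in\HH\}.
\]

\begin{lem}\label{lem:wall}
For $v\in\pi$ the function $F(\pi,e;\cdot)^*v$ belongs to $\cE_V$. The constant in \eqref{eq:bound} is uniform when $|\lambda_\pi|$, $\|e\|$ and $\|v\|$ are bounded.
\end{lem}

\begin{proof}
Put $f_w^\pm(x)=\bigl(\pi(w\Psi^\mp(\bar x))e\bigr)^*v$. Then \eqref{eq:wall} follows from Proposition~\ref{prop:mon}, the relation $M(T)e=eT$ and the unitarity of the $T_u$ on $V$.

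By the same proposition it suffices to estimate $\pi(\Psi(x+\ii y))$ for $x\in\fa_+$ and $y\in WY$. Fix $x_0\in\fa_+$. On the segment from $x_0$ to $x+x_0+\ii y$ the coefficients of \eqref{eq:kz} are bounded. So the solution is $O(e^{C|x|})$ at the end point. On the segment $x+sx_0+\ii y$, $0\le s\le1$, the coefficient has norm at most
\[
C+\tfrac12\sum_{\alpha\in R_+}|k_\alpha|\,\alpha(x_0)\coth\tfrac12\alpha(x+sx_0).
\]
Gronwall's inequality gives \eqref{eq:bound}. The uniformity follows from Lemma~\ref{lem:unitary}.
\end{proof}

\begin{lem}\label{lem:sym}
For $f,g\in\cD_V$ and $h\in\HH$ we have $\langle hf,g\rangle=\langle f,h^*g\rangle$.
\end{lem}

\begin{proof}
It suffices to treat $h=\tilde\xi$. Let $\chi$ be a polynomial times $e^{-\varepsilon\langle x,x\rangle}$. For $y\in Y$ put
\[
[f,g]_\chi=\sum_{w\in W}\int_{\fa+\ii y}\chi(wx)\,\langle f_w^+(x),g_w^-(\bar x)\rangle\,dx .
\]
The integrand is holomorphic, so this does not depend on $y$. Let $y\to0$. Dominated convergence applies by \eqref{eq:bound} and Lemma~\ref{lem:range}(2). Then \eqref{eq:wall} and \eqref{eq:scalars} give
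\begin{equation}\label{eq:shift}
[f,g]_\chi=\sum_{u\in W}\int_\fa\chi\,\langle T_{u^{-1}}T_uf,g\rangle\,dx=S_\tau\dim\tau\int_\fa\chi\,\langle f,g\rangle\,dx .
\end{equation}

By analytic continuation from $\fa_+$,
\[
(\tilde\xi f)^\pm_w=-\partial_{w^{-1}\xi}f_w^\pm+\tfrac12\sum_{\alpha\in R_+}k_\alpha\,\alpha(w^{-1}\xi)\coth\frac{\alpha}2\;f^\pm_{ws_\alpha}.
\]
The zeroth order part is an antisymmetric matrix in the indices $w$, and it has no singularity on $\fa+\ii y$. Integration by parts on this plane gives $[\tilde\xi f,g]_\chi+[f,\tilde\xi g]_\chi=[f,g]_{\partial_\xi\chi}$. Take $\chi=e^{-\varepsilon\langle x,x\rangle}$, apply \eqref{eq:shift} and let $\varepsilon\to0$. Since $\partial_\xi\chi\to0$ uniformly on $\fa$, the lemma follows.
\end{proof}

\section{Inversion and Plancherel formula}\label{sec:main}

For $f\in C_c^\infty(\areg,V)$ define $\cF f(\pi)\in\Hom(U_\pi,\pi)$ by
\[
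\cF f(\pi)\,e=\int_\fa F(\pi,e;x)\,f(x)\,dx .
\]
Let $\cL$ be the space of measurable fields $\phi(\pi)\in\Hom(U_\pi,\pi)$ with
\[
\|\phi\|^2=\sigma_\tau\int\|\phi(\pi)\|_{\mathrm{HS}}^2\,d\nu(\pi)<\infty .
\]
We shall see that $\sigma_\tau>0$. Let $\cL_c$ be the subspace of fields that vanish for large $|\lambda_\pi|$. The algebra $\HH$ acts on it through $\pi$. For $\phi\in\cL_c$, and for rapidly decreasing $\phi$, put
\[
\cJ\phi(x)=\sigma_\tau\int\sum_eF(\pi,e;x)^*\,\phi(\pi)e\;d\nu(\pi),
\]
where $e$ runs over an orthonormal basis of $U_\pi$.

\begin{thm}[Inversion and Plancherel formula]\label{thm:main}
Let $R$ be an irreducible root system of rank $r$, let $k$ be real with $\sum_{\alpha\in R}|k_\alpha|<r$, and let $\tau$ be any irreducible representation of $W$.
\begin{enumerate}
\item We have $\sigma_\tau>0$. For $f\in C_c^\infty(\areg,V_\tau)$ we have $f=\cJ\cF f$ on $\areg$, and
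\[
\int_\fa\|f(x)\|^2dx=\sigma_\tau\int\|\cF f(\pi)\|_{\mathrm{HS}}^2\,d\nu(\pi).
\]
\item The transform $\cF$ extends to a unitary operator of $L^2(\fa,V_\tau)$ onto $\cL$, and its inverse is $\cJ$ on $\cL_c$.
\item The space $\cD_{V_\tau}$ is dense, and $\cF(hf)(\pi)=\pi(h)\cF f(\pi)$ for $f\in\cD_{V_\tau}$ and $h\in\HH$. Every central element $z=z^*$ of $\HH$ is essentially self-adjoint on $\cD_{V_\tau}$.
\end{enumerate}
Consequently, as representations of $\HH$,
\[
L^2(\fa,V_\tau)\simeq\int^\oplus\pi\otimes\Hom_W(\pi,\tau)\,d\nu(\pi).
\]
\end{thm}

\begin{proof}
(1) For $v,v'\in V$ let $T_{v,v'}\in\Hq$ act on $V$ by $u\mapsto\langle u,v'\rangle v$, and by zero on the other simple modules. By \eqref{eq:scalars},
\[
t(T_{v,v'}JT_{w_0})=e^{\pi\ii n_\tau}S_\tau^{-1}\langle v,v'\rangle=\sigma_\tau^{-1}\langle v,v'\rangle .
\]
By Lemma~\ref{lem:pos} and the definition of the inner product on $U_\pi$,
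\[
\pi\bigl(N(T_{v,v'}J)\bigr)=\pi\bigl(M(T_{v,v'})P\bigr)=\sum_e(ev)(ev')^* .
\]
Apply Theorem~\ref{thm:first} with $T=T_{v,v'}J$, and expand the trace by Proposition~\ref{prop:trace}. For scalar $f,g\in C_c^\infty(\areg)$ we get
\[
\langle v,v'\rangle\int_\fa f\bar g\,dx=\sigma_\tau\int\sum_e\langle\pi(\hat f)ev,\pi(\hat g)ev'\rangle\,d\nu(\pi).
\]
Since $\pi(\hat f)ev=\cF(fv)(\pi)e$, this is the polarized Parseval formula. Taking $f=g$ and $v=v'$ shows that $\sigma_\tau>0$. By Lemmas~\ref{lem:series} and~\ref{lem:unitary}, the integral $\cJ\cF f$ converges locally uniformly on $\areg$. So Fubini's theorem gives $f=\cJ\cF f$.

(2) By (1), $\cF$ extends to an isometry, and its adjoint is $\cJ$ on $\cL_c$. We must show that $\ker\cF^*=0$.

Let $\phi\in\cL_c$. Then $\cJ\phi\in L^2$, and $\cJ\phi\in\cE_V$ by Lemma~\ref{lem:wall}. The relation $\widehat{hf}=h\hat f$ gives $h\cJ\phi=\cJ(h\phi)$ by duality. Hence $\cJ\cL_c\subset\cD_V$.

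Let $\Pi=\cF\cF^*$. Let $z_0$ be the central element $\langle\lambda,\lambda\rangle$, which acts on $\cL$ by a real function. Lemma~\ref{lem:sym} gives
\[
\langle\Pi z_0\phi,\phi'\rangle=\langle\Pi\phi,z_0\phi'\rangle\qquad(\phi,\phi'\in\cL_c).
\]
As $\cL_c$ is a core for $z_0$, the projection $\Pi$ commutes with the spectral projections of $z_0$. By Lemma~\ref{lem:unitary}, $\re\lambda_\pi$ is bounded, so $|z_0|\to\infty$ as $|\lambda_\pi|\to\infty$. It follows that $\ker\cF^*\cap\cL_c$ is dense in $\ker\cF^*$.

Let $\phi\in\ker\cF^*\cap\cL_c$,. Fix $x\in\fa_+$ and $v\in V\setminus\{0\}$. For $h\in\HH$ and central $z$ we have $\cJ(zh\phi)=zh\cJ\phi=0$. Hence
\[
\int z(\lambda_\pi)\sum_e\bigl\langle\pi(h)\phi(\pi)e,\ \pi(\Psi(x))ev\bigr\rangle\,d\nu(\pi)=0 .
\]
On the relevant compact set of central characters, the functions $z$ separate points and are closed under conjugation. Apply the Stone--Weierstrass theorem, and disintegrate $\nu$ over the central characters. The fibres are finite. For almost every fibre we get, for all $h\in\HH$,
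\[
\sum_\pi m(\pi)\sum_e\bigl\langle\pi(h)\phi(\pi)e,\ \pi(\Psi(x))ev\bigr\rangle=0,
\]
where $m$ is the conditional measure. The modules in a fibre are irreducible and inequivalent, so the $\pi(h)$ can be prescribed arbitrarily. For fixed $\pi$ the vectors $\pi(\Psi(x))ev$ are linearly independent, because $V$ is simple and $\pi(\Psi(x))$ is invertible. Therefore $\phi(\pi)=0$ whenever $m(\pi)>0$. So $\phi=0$, which proves (2).

(3) The space $\cD_V$ contains the dense subspace $\cJ\cL_c$. For $f\in\cD_V$ and $\phi\in\cL_c$, Lemma~\ref{lem:sym} gives
\[
\langle\cF(hf),\phi\rangle=\langle f,\cJ(h^*\phi)\rangle=\langle\cF f,h^*\phi\rangle .
\]
This is the intertwining property. A central element $z=z^*$ is symmetric on $\cD_V$ and essentially self-adjoint on the subspace $\cJ\cL_c$. So it is essentially self-adjoint on $\cD_V$. The last assertion follows from the dimension formula of Lemma~\ref{lem:pos}.
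\end{proof}

\begin{cor}\label{cor:ds}
The joint eigenfunctions of the center of $\HH$ in $\cD_{V_\tau}$ span a module isomorphic to $\bigoplus_\delta\delta\otimes\Hom_W(\delta,\tau)$, where $\delta$ runs over all discrete series of $\HH$. It is spanned by the functions $F(\delta,e;\cdot)^*v$ with $e\in U_\delta$ and $v\in\delta$. Functions belonging to different $\delta$ are orthogonal, and
\[
\int_\fa\bigl\langle F(\delta,e;x)^*v,\ F(\delta,e';x)^*v'\bigr\rangle\,dx=\frac{\langle v,v'\rangle\,(e',e)}{\sigma_\tau\,d(\delta)} .
\]
\end{cor}

\begin{proof}
By \eqref{eq:nu} the atoms of $\nu$ are the discrete series, with masses $d(\delta)$. The field supported at $\delta$ with value $e''\mapsto(e'',e)v$ is mapped by $\cJ$ to $\sigma_\tau d(\delta)F(\delta,e;\cdot)^*v$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
Let $R$ be reduced and $k\neq0$ constant. By \cite{KL,Lu} the discrete series are indexed by pairs $(n,\chi)$. Here $n$ is a distinguished nilpotent class of the Lie algebra with root system $R^\vee$, and $\chi$ is an irreducible representation of its component group that occurs in the cohomology of the Springer fibre $\mathcal B_n$. Normalize the Springer action so that $H^0$ is trivial. Then $(n,\chi)$ occurs in $L^2(\fa,V_\tau)$ as often as $\tau$ occurs in $H^*(\mathcal B_n)_\chi$ if $k<0$, and as often as $\tau\otimes\operatorname{sgn}$ does if $k>0$.
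\end{rem}

\begin{rem}
Let $k<0$ and let $\tau$ be trivial. The one-dimensional module $\delta$ with weight $\rho=\frac12\sum_{\alpha\in R_+}k_\alpha\alpha$ is a discrete series. For it Corollary~\ref{cor:ds} reads
\[
\int_\fa\prod_{\alpha\in R_+}\Bigl|2\sinh\frac{\alpha(x)}2\Bigr|^{2k_\alpha}dx=\frac1{\sigma_\tau\,d(\delta)\,\Omega(\rho)} .
\]
This gives a check on the constants. In type $A_1$ with $|\alpha^\vee|=1$ we have $\sigma_\tau=2\cos\pi k$, $d(\delta)=-k/2$ and $\Omega(\rho)=\Gamma(1-2k)/\Gamma(1-k)^2$. The formula then becomes Euler's integral
\[
\int_0^\infty\Bigl(2\sinh\frac s2\Bigr)^{2k}ds=\frac{\Gamma(-k)\Gamma(1+2k)}{\Gamma(1+k)} .
\]
\end{rem}

\end{document}
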